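\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PG{\mathrm{PG}}
\def\Tr{\mathrm{Tr}}

\begin{document}

\title{The most balanced point sets in finite projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how evenly the subspaces of a finite projective space can be distributed according to the size of their intersection with a point set. We prove that $\PG(2,q)$ has a subset for which no intersection size is shared by more than $(1/\sqrt3+o(1))q^{3/2}$ lines. The constant is best possible. We also find the sharp constant for subspaces of every dimension in $\PG(n,q)$ as $q\to\infty$, and for hyperplanes over every fixed field. It follows from our bounds that random sets are never asymptotically optimal. The construction uses quadratic phases on a torus and the independence of Gauss sums.
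\end{abstract}

\tableofcontents

\section{Introduction}

Point sets with few intersection numbers are a classical subject of finite geometry. Nagy and Weiner \cite{NW} study the opposite extreme, in which no intersection number is allowed to occur often. Let $1\le k<n$, let $S$ be a set of points of $\PG(n,q)$ and let $L$ be a uniformly random $k$-dimensional projective subspace, or $k$-flat for short. We put
$$M_k(S)=\max_j\P(|S\cap L|=j),\qquad M(n,k,q)=\min_S M_k(S).$$
The balanced intersection problem asks for the value of $M(n,k,q)$.

The order of magnitude is known and comes from two elementary arguments. Let $v$ and $m$ be the number of points in the space and in a $k$-flat, and let $s^2=m(v-m)/(v-1)$. The variance of $|S\cap L|$ is at most $s^2/4$ for every $S$. For a random set the distribution is close to a normal one with this variance. This leads to
\begin{equation}\label{known}
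\frac{1/\sqrt3-o(1)}{s}\le M(n,k,q)\le\frac{\sqrt{2/\pi}+o(1)}{s}.
\end{equation}
The two constants are $0.577\dots$ and $0.797\dots$. To our knowledge the true constant was not known, even for the planes $\PG(2,q)$.

\begin{center}
{\bf Can a set be more balanced than a random set, and by how much?}
\end{center}

To reach the lower bound in (\ref{known}) one needs a set whose intersection sizes fill an interval uniformly and have no tails outside it. We show that such sets exist over all finite fields and in every density.

\begin{theorem}[Balanced sets]\label{main}
Fix $0<\alpha<1$ and let $(n,k,q)$ vary in any way such that $1\le k<n$ and $q^k\to\infty$. There are sets $S\subseteq\PG(n,q)$ of density $\alpha+o(1)$ with
$$M_k(S)\le\frac{1+o(1)}{\sqrt{12\alpha(1-\alpha)q^k}}.$$
If $q=2$ and $k\le n-2$ then the right hand side can be multiplied by $15/16$.
\end{theorem}

\begin{theorem}[The sharp constant]\label{sharp}
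Assume either that $q\to\infty$, with $k$ and $n$ arbitrary, or that $k=n-1$ and $q^k\to\infty$. Then
$$M(n,k,q)=\frac{1+o(1)}{\sqrt{3q^k}}.$$
In particular, in the plane $\PG(2,q)$,
$$\min_S\max_j\ \#\{\text{lines }\ell:\ |S\cap\ell|=j\}=\Bigl(\frac1{\sqrt3}+o(1)\Bigr)q^{3/2}.$$
\end{theorem}

The proof has four parts.

\bigskip

\noindent{\bf Free eigenvalues:}~Singer's cyclic group \cite{Si} diagonalizes the point--hyperplane incidence operator, and the eigenvalues are Gauss sums. By choosing a few characters suitably we can prescribe the arguments of the eigenvalues on many of their products at once. This independence is due to Katz \cite{Ka1,Ka2}, and a much more general form was proved by Rojas-Le\'on \cite{RL}. Gauss sums with controlled arguments were used by Schmidt \cite{Sch} to construct Boolean functions with nearly flat Walsh spectrum. This is the closest earlier construction that we know.

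\bigskip

\noindent{\bf Quadratic phases:}~The first part reduces the problem to finding two functions on a torus whose Fourier coefficients have the same absolute values. One should be nearly two-valued and the other nearly uniformly distributed. We spread each harmonic of the first function over a long band of frequencies by a quadratic phase. A change of arguments then moves the different harmonics to disjoint parts of the torus, where they can be shaped separately. Spreading a spectrum by quadratic phases is a device from the theory of flat polynomials, going back to Littlewood \cite{Li} and Kahane \cite{Kah}, and we claim no novelty for it.

\bigskip

\noindent{\bf Cones:}~Flats of arbitrary codimension are reduced to hyperplanes by a projection.

\bigskip

\noindent{\bf Local smoothing:}~The previous steps control only the weak limit of the intersection sizes. A small random perturbation turns this into a bound for every single size.

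\bigskip

\noindent{\bf Remarks:}~Two cases are not settled here. Our construction needs the field, so it says nothing about non-Desarguesian planes. If $q$ is fixed and $k\le n-2$ then we improve the upper bound in (\ref{known}) (Corollary \ref{random}), but a factor of at most $\sqrt{q/(q-1)}$ remains between our upper bound and the lower bound.

\subsection{Notation and quoted results}

We write $[j]=(q^j-1)/(q-1)$, so that $v=[n+1]$ and $m=[k+1]$. We put $b=q^{k/2}$ and $\sigma=\sqrt{\alpha(1-\alpha)}$. Unless stated otherwise, limits are taken along a sequence of triples $(n,k,q)$ with $b\to\infty$. The letter $U$ denotes a random variable which is uniform on $[-\sqrt3,\sqrt3]$. It has variance $1$. We write $\T=\R/\Z$ and $e(x)=\exp(2\pi ix)$. Norms of functions are taken with respect to probability measures.

Let $K$ be a field with $Q$ elements and let $\psi$ be a nontrivial additive character of $K$. The Gauss sum of a character $\chi$ of $K^*$ is $g(\chi)=\sum_{x\in K^*}\chi(x)\psi(x)$. Its absolute value is $\sqrt Q$ if $\chi\ne1$, and $g(1)=-1$. We use two estimates without proof.

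The first is Katz's bound for hypergeometric sums \cite[Section 8.2 and Theorem 8.4.2]{Ka2}. We state it in terms of Gauss sums. Expanding these and summing over $\rho$ gives Katz's form of the sum.

\begin{lemma}[Katz]\label{katz}
Let $\xi_1,\dots,\xi_A$ and $\zeta_1,\dots,\zeta_B$ be characters of $K^*$, where $A+B\ge1$ and no $\xi_i$ is equal to any $\zeta_j$. Then for every $t\in K^*$
$$\Bigl|\frac1{Q-1}\sum_\rho\rho(t)\prod_{i=1}^Ag(\rho\xi_i)\prod_{j=1}^B\overline{g(\rho\zeta_j)}\Bigr|\le\max(A,B)\,Q^{(A+B-1)/2},$$
where $\rho$ runs through all characters of $K^*$.
\end{lemma}

The second is Weil's bound \cite[Theorem 5.41]{LN}.

\begin{lemma}[Weil]\label{weil}
Let $t_1,\dots,t_A\in K$ be distinct, $A\ge1$, and let $\xi_1,\dots,\xi_A$ be nontrivial characters of $K^*$, extended by $\xi_i(0)=0$. Then
$$\Bigl|\sum_{t\in K}\prod_{i=1}^A\xi_i(t-t_i)\Bigr|\le(A-1)\sqrt Q.$$
\end{lemma}

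\section{Basics}

\subsection{The variance bound}

The number $s^2=m(v-m)/(v-1)$ increases with $n$. For $n=k+1$ we have $v-m=q^{k+1}$ and $v-1=qm$. Hence
\begin{equation}\label{sbound}
q^k\le s^2\le m<\frac q{q-1}\,q^k,\qquad\text{and}\qquad s^2=q^k\ \text{ if }k=n-1.
\end{equation}
We include the standard lower bound for completeness.

\begin{lemma}\label{variance}
If $S$ has density $\alpha$ then $|S\cap L|$ has mean $\alpha m$ and variance $\alpha(1-\alpha)s^2$. Moreover
$$M_k(S)\ge\bigl(12\alpha(1-\alpha)s^2+1\bigr)^{-1/2}.$$
\end{lemma}

\begin{proof}
A point lies in $L$ with probability $m/v$. Two distinct points lie in $L$ with probability $m(m-1)/(v(v-1))$. This gives the mean and the variance. Add to $|S\cap L|$ an independent variable which is uniform on $[-1/2,1/2]$. The sum has variance $\alpha(1-\alpha)s^2+1/12$ and its density is at most $M=M_k(S)$. Among the densities bounded by $M$, the uniform density on an interval of length $1/M$ has the least variance, namely $1/(12M^2)$.
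\end{proof}

\subsection{Local smoothing}

The next lemma allows us to work with weak limits in the rest of the paper.

\begin{lemma}[Smoothing lemma]\label{smooth}
Let $S\subseteq\PG(n,q)$ be a sequence of sets and let $z$ be a sequence of real numbers. Assume that $Y_L=(|S\cap L|-z)/b$ converges in distribution to a variable $Y$ whose density is at most $D$. Then there are sets $S'$ with $|S\triangle S'|=o(v)$ and $M_k(S')\le(D+o(1))/b$.
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. By (\ref{sbound}) we can therefore assume that $s^2/b^2\to\tau\in[1,2]$. Fix $0<\eta<1/2$ and put $\beta=\eta(1-\eta)$. Let $S'$ be obtained from $S$ by changing the membership of each point independently with probability $\eta$. We write $\E$ for expectation over these changes and $\E_L$ for the average over flats. Put $X_L=|S'\cap L|$ and $\phi(t)=\E_L\exp(itX_L)$. Then
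\begin{equation}\label{inversion}
\P_L(X_L=j)=\frac1{2\pi}\int_{-\pi}^\pi\phi(t)\exp(-ijt)\,dt.
\end{equation}
We fix a large number $T$ and split the integral at $|t|=T/b$. All estimates below hold for the supremum over $j$. By $\epsilon_T$ we denote quantities which depend only on $T$ and $\eta$ and tend to $0$ as $T\to\infty$.

\medskip\noindent{\it Low frequencies.} The variables $w(x)=1_{S'}(x)-\E1_{S'}(x)$ are independent and bounded, with mean $0$ and variance $\beta$. Let
$$W_L=b^{-1}\sum_x\bigl(1_L(x)-m/v\bigr)w(x),\qquad Z_L=(1-2\eta)Y_L+W_L.$$
Then $X_L=bZ_L+\Delta$, where $\Delta$ is random but does not depend on $L$. We have
$$\E W_L^2\to\beta\tau,\qquad \E W_LW_{L'}=\beta b^{-2}\bigl(|L\cap L'|-m^2/v\bigr).$$
Lemma \ref{variance}, applied to the set $L'$, shows that the second expression tends to $0$ in probability for independent random $L,L'$. The coefficients in $W_L$ are at most $1/b$ in absolute value and the sum of their squares is bounded. Taylor expansion therefore gives, for fixed $u,u'$ and uniformly in $L,L'$,
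$$\E\exp(iuW_L+iu'W_{L'})=\exp\bigl(-\tfrac12\E(uW_L+u'W_{L'})^2\bigr)+O(1/b).$$
Expanding the square we obtain, for every fixed $u$,
\begin{equation}\label{low}
\E\,\bigl|\E_L\exp(iuZ_L)-\phi_0(u)\bigr|^2\to0,
\end{equation}
where $\phi_0$ is the characteristic function of the sum of $(1-2\eta)Y$ and an independent centered normal variable of variance $\beta\tau$. This sum has density at most $D/(1-2\eta)$, and $|\phi_0(u)|\le\exp(-\beta u^2/2)$. Substitute $u=bt$ in (\ref{inversion}) and use Fourier inversion for $\phi_0$. The range $|t|\le T/b$ contributes at most $D/((1-2\eta)b)$, up to an error whose expectation is at most $(\epsilon_T+o(1))/b$.

\medskip\noindent{\it The remaining frequencies.} Let $\|t\|$ be the distance of $t$ from $2\pi\Z$. With $\kappa=2\beta/\pi^2$ we have $|\E\exp(it1_{S'}(x))|\le\exp(-\kappa\|t\|^2)$. Hence for any flats $L_a$ and real numbers $t_a$
\begin{equation}\label{decay}
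\Bigl|\E\exp\Bigl(i\sum_at_aX_{L_a}\Bigr)\Bigr|\le\exp\Bigl(-\kappa\sum_x\Bigl\|\sum_at_a1_{L_a}(x)\Bigr\|^2\Bigr).
\end{equation}
The symmetric difference of two distinct $k$-flats has at least $2b^2$ points. Let $B$ be the number of $k$-flats. Applying (\ref{decay}) to $\E|\phi(t)|^2$ we get
\begin{equation}\label{second}
\E|\phi(t)|\le B^{-1/2}+\exp(-\kappa b^2t^2)\qquad(|t|\le\pi).
\end{equation}
If $B/b^2\to\infty$ then the expected contribution of $|t|>T/b$ is at most $(\epsilon_T+o(1))/b$. Since $B\ge q^{(k+1)(n-k)}$, the only other case, after passing to a subsequence, is that $k=n-1$ and $q$ is constant.

\medskip\noindent{\it Hyperplanes over a fixed field.} Here $B\ge b^2$, so (\ref{second}) still handles the range $T/b<|t|<b^{-1/2}$. Let $h_j$ be the contribution of $b^{-1/2}\le|t|\le\pi$ to (\ref{inversion}). It is a real number. We claim that
\begin{equation}\label{fourth}
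\E\sum_{j\in\Z}h_j^4=O(b^{-5}).
\end{equation}
Here and below the constants depend on $q$ and $\eta$. The claim implies $\E\sup_j|h_j|=o(1/b)$.

Let $\Omega$ be the three dimensional torus of those $t\in(\R/2\pi\Z)^4$ whose coordinates add up to $0$. The sum in (\ref{fourth}) is the Haar integral of $\phi(t_1)\cdots\phi(t_4)$ over the part of $\Omega$ where every $\|t_a\|$ is at least $b^{-1/2}$. Let $I(L_1,\dots,L_4)$ be the integral of the right hand side of (\ref{decay}) over the same region. We have to bound the average of $I$ over four independent random hyperplanes.

Call $(1_{L_a}(x))_{a=1}^4$ the pattern of the point $x$. Every nonempty fiber of a linear map $\F_q^{n+1}\to\F_q^4$ has at least $q^{n-3}$ elements. So for large $n$ every pattern which occurs at all occurs at least $cb^2$ times, with a constant $c>0$. There are four cases.

\begin{enumerate}
\item The equations of the four hyperplanes are linearly independent, or there are exactly three distinct hyperplanes among them. Then some pattern has exactly one entry equal to $1$. (In the second situation this holds because a vector space is not the union of two proper subspaces.) Thus $I\le\exp(-\kappa cb)$.

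\item The hyperplanes are distinct and their equations are dependent. This has probability $O(b^{-2})$. The point--hyperplane incidence matrix is nonsingular over $\R$, so the patterns span $\R^4$. Hence three of them define a surjective homomorphism $\Omega\to(\R/2\pi\Z)^3$. It preserves Haar measure, and therefore $I=O(b^{-3})$.

\item There are exactly two distinct hyperplanes. This has probability $O(b^{-4})$. A point lying on only one of them has a pattern which defines a nontrivial character of $\Omega$. Thus $I=O(b^{-1})$.

\item The four hyperplanes are equal. This has probability $O(b^{-6})$, and $I\le1$.
\end{enumerate}
This proves (\ref{fourth}).

\medskip
In all cases $bM_k(S')$ is at most $D/(1-2\eta)$ plus a nonnegative error of expectation at most $\epsilon_T+o(1)$. Since $T$ is arbitrary, the excess over $D/(1-2\eta)$ tends to $0$ in probability. Also $|S\triangle S'|\le2\eta v$ with probability tending to $1$. We finish the proof by letting $\eta$ tend to $0$ slowly.
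\end{proof}

\subsection{The incidence operator and Gauss sums}\label{gauss}

In this subsection $n=k+1$, so the $k$-flats are the hyperplanes. Let $K$ be the field with $Q=q^{k+2}$ elements and let $\Tr:K\to\F_q$ be the trace. We identify the points with the elements of the cyclic group $G=K^*/\F_q^*$. The hyperplanes are the sets $H_a=\{x:\Tr(x/a)=0\}$ with $a\in G$. For $f:G\to\mathbb{C}$ with mean $\E_Gf$ we define
$$Rf(a)=b^{-1}\sum_{x\in H_a}\bigl(f(x)-\E_Gf\bigr).$$
We take $\psi=\psi_0\circ\Tr$, where $\psi_0$ is a nontrivial additive character of $\F_q$. We regard $\hat G$ as the group of those characters of $K^*$ which are trivial on $\F_q^*$, and we put $\gamma(\chi)=g(\chi)/\sqrt Q$. Since $\chi(-1)=1$ we have $\gamma(\overline\chi)=\overline{\gamma(\chi)}$ for $\chi\in\hat G$.

\begin{lemma}\label{eigen}
For every nontrivial $\chi\in\hat G$ we have $R\chi=\gamma(\chi)\chi$. In particular $\|Rf\|_2\le\|f\|_2$ for every $f$.
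\end{lemma}

\begin{proof}
The sum of $\psi(tx/a)$ over $t\in\F_q^*$ is $q1_{H_a}(x)-1$. Therefore
$$\chi(a)g(\chi)=\sum_{x\in K^*}\chi(x)\psi(x/a)=q\sum_{x\in H_a}\chi(x).$$
Now use $qb=\sqrt Q$. The norm bound follows because $|\gamma(\chi)|=1$ and $R1=0$.
\end{proof}

\begin{definition}
A vector $\lambda\in\Z^{r+1}$ is {\bf admissible} if its first $r$ coordinates lie in $\{-1,0,1\}$ and are not all zero. A function on $\T^{r+1}$ is admissible if it is a real trigonometric polynomial all of whose frequencies are admissible.
\end{definition}

For $\chi=(\chi_1,\dots,\chi_{r+1})\in\hat G^{r+1}$ and $\lambda\in\Z^{r+1}$ we write $\chi^\lambda=\prod_i\chi_i^{\lambda_i}$. If $\chi$ is uniformly random and $\lambda\ne0$ then, since $\hat G$ is cyclic,
\begin{equation}\label{generic}
\P(\chi^\lambda=1)\le\|\lambda\|_\infty/|G|.
\end{equation}

\begin{lemma}[Independence]\label{indep}
Let $\Lambda$ be a fixed finite set of admissible vectors with $\Lambda\cap(-\Lambda)=\emptyset$, and let $\chi\in\hat G^{r+1}$ be uniformly random. As $Q\to\infty$, the numbers $\gamma(\chi^\lambda)$, $\lambda\in\Lambda$, converge in joint distribution to independent uniform points of the unit circle.
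\end{lemma}

\begin{proof}
By (\ref{generic}) they all lie on the unit circle with probability $1-o(1)$. So it is enough to show that
$$\E\prod_{\lambda\in\Lambda}\gamma(\chi^\lambda)^{d_\lambda}\to0$$
whenever the integers $d_\lambda$ are not all zero. Negative powers are read as powers of the complex conjugate.

We discard the vectors with $d_\lambda=0$ and choose $i\le r$ such that $\lambda_i\ne0$ for one of the remaining vectors. Replacing $(\lambda,d_\lambda)$ by $(-\lambda,-d_\lambda)$ does not change the product and keeps the vectors distinct. Thus we can assume that $\lambda_i\in\{0,1\}$ for every $\lambda$.

Condition on the characters $\chi_j$ with $j\ne i$, and write $\rho=\chi_i$. The factors with $\lambda_i=0$ become constants of absolute value at most $1$. In the other factors $\chi^\lambda=\rho\xi_\lambda$, where $\xi_\lambda$ does not depend on $\rho$. By (\ref{generic}) the characters $\xi_\lambda$ are distinct with probability $1-o(1)$. Assume that they are, and let $F(\rho)$ be the product of these factors. The same formula defines $F$ on all characters of $K^*$, and by orthogonality
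$$\E_{\rho\in\hat G}F(\rho)=\sum_{t\in\F_q^*}\frac1{Q-1}\sum_{\rho\in\widehat{K^*}}\rho(t)F(\rho).$$
By Lemma \ref{katz} the right hand side is $O(qQ^{-1/2})$. This is $O(Q^{-1/6})$ because $Q\ge q^3$.
\end{proof}

\section{Quadratic phases on the torus}

The aim of this section is Proposition \ref{pair}, which makes no reference to finite geometry. We identify $\T$ with $[0,1)$.

\subsection{Changing the profile of a quadratic phase}

We need the elementary case of the method of stationary phase. Let $\varphi$ be a real quadratic polynomial with $\varphi''>0$ and let $I$ be a bounded interval. If $l/N$ is at distance at least $\delta$ from both endpoints of $\varphi'(I)$ then
\begin{equation}\label{fresnel}
\Bigl|\int_Ie(N\varphi(x)-lx)\,dx\Bigr|=(N\varphi'')^{-1/2}\,1_{\varphi'(I)}(l/N)+O\Bigl(\frac1{N\delta}\Bigr).
\end{equation}
Indeed, the improper integral over $\R$ has absolute value $(N\varphi'')^{-1/2}$. Integration by parts bounds the integral by $O(1/(N\delta))$ on any interval or half line where $|N\varphi'-l|\ge N\delta$.

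\begin{lemma}[Profile lemma]\label{profile}
Let $\omega>0$ and let $C_N(x)=e(N\omega x^2/2)$ on $[0,1)$. Let $p\ge0$ be a function on $[0,1)$ with $\|p\|_2=1$. There are functions $B_N\in L_2(\T)$ such that $|\hat B_N(l)|=|\hat C_N(l)|$ for every $l\in\Z$ and $\||B_N|-p\|_2\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By approximation and a diagonal argument we can assume that $p=\sum_jp_j1_{I_j}$ is a finite sum with disjoint intervals $I_j$ and numbers $p_j>0$. Divide $[0,\omega]$ into intervals $J_j$ of length $\omega p_j^2|I_j|$. Let $\varphi_j$ be a quadratic polynomial whose derivative maps $I_j$ increasingly onto $J_j$. Then $\varphi_j''=\omega p_j^2$. Put
$$D_N=\sum_jp_j1_{I_j}e(N\varphi_j),$$
so that $|D_N|=p$. By (\ref{fresnel}),
$$|\hat D_N(l)|=(N\omega)^{-1/2}+O\bigl(1/(N\delta)\bigr)$$
whenever $l/N$ lies in $[0,\omega]$ and is at distance at least $\delta$ from the endpoints of the intervals $J_j$. These values of $l$ contribute $1-O(\delta)-o(1)$ to the sum $\sum_l|\hat D_N(l)|^2=1$. Since $\delta$ is arbitrary,
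$$\bigl\||\hat D_N|-(N\omega)^{-1/2}1_{[0,N\omega]}\bigr\|_{\ell_2(\Z)}\to0.$$
The case $p=1$ gives the same statement for $C_N$. Hence $|\hat D_N|-|\hat C_N|\to0$ in $\ell_2(\Z)$. Let $\hat B_N(l)$ have the absolute value of $\hat C_N(l)$ and the argument of $\hat D_N(l)$, where the argument of $0$ is taken to be $0$. Then $\|B_N-D_N\|_2\to0$.
\end{proof}

\subsection{Two functions with the same power spectrum}

For a real number $y$ let $d(y)$ denote its distance from the set $\{0,1\}$.

\begin{lemma}\label{multilinear}
For every $\epsilon>0$ there is a number $r$ and a real trigonometric polynomial $\Phi_0$ on $\T^r$, with frequencies in $\{-1,0,1\}^r\setminus\{0\}$, such that $\|\Phi_0\|_2=1$ and $\|d(\alpha+\sigma\Phi_0)\|_2<\epsilon$.
\end{lemma}

\begin{proof}
Let $J$ be a half line of standard Gaussian measure $\alpha$ and let $h=(1_J-\alpha)/\sigma$. With respect to the Gaussian measure $h$ has mean $0$ and norm $1$. Choose a real polynomial $P$ which is within $\delta$ of $h$ in this norm. Let
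$$Z_r(\theta)=\sqrt{2/r}\,\sum_{i=1}^r\cos2\pi\theta_i.$$
As $r\to\infty$, the variable $Z_r$ converges to the standard normal law in distribution and in all moments. So $\|P(Z_r)-h(Z_r)\|_2\le\delta+o(1)$, and $h(Z_r)$ has mean $o(1)$ and norm $1+o(1)$.

Fix $j$ and consider a frequency $\nu$ of $Z_r^j$ with $\|\nu\|_1=t\le j$. There are $O(r^{(j-t)/2})$ ways of writing $\nu$ as an ordered sum of $j$ signed unit vectors. Thus its coefficient is $O(r^{-t/2})$. Only $O(r^{t-1})$ vectors with $\|\nu\|_1=t$ have a coordinate outside $\{-1,0,1\}$. It follows that the part of $P(Z_r)$ with frequencies outside $\{-1,0,1\}^r$ has norm $O(r^{-1/2})$.

Remove this part and the constant term, and normalize. The resulting function $\Phi_0$ is within $O(\delta)+o(1)$ of $h(Z_r)$. Since $\alpha+\sigma h$ takes only the values $0$ and $1$, it remains to take $\delta$ small and $r$ large.
\end{proof}

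\begin{proposition}\label{pair}
For every $\epsilon>0$ there is a number $r$ and there are admissible functions $\Phi,\Psi$ on $\T^{r+1}$ such that
\begin{enumerate}
\item $|\hat\Phi(\lambda)|=|\hat\Psi(\lambda)|$ for every $\lambda$,
\item $\|d(\alpha+\sigma\Phi)\|_2<\epsilon$,
\item $\|\Psi-\Psi'\|_2<\epsilon$ for some function $\Psi'$ which has the distribution of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Phi_0$ from Lemma \ref{multilinear}. Choose $w\in\R^r$ which is not orthogonal to any frequency of $\Phi_0$, and let $\mathcal N$ be the set of frequencies $\nu$ with $\nu\cdot w>0$. Then
$$\Phi_0(\theta)=\sum_{\nu\in\mathcal N}2\,\mathrm{Re}\bigl(c_\nu e(\nu\cdot\theta)\bigr),\qquad\sum_{\nu\in\mathcal N}2|c_\nu|^2=1.$$
For $\theta\in\T^r$ and $x\in[0,1)$ define
$$\Phi_N(\theta,x)=\Phi_0\bigl(\theta+\tfrac12Nx^2w\bigr)=\sum_{\nu\in\mathcal N}2\,\mathrm{Re}\Bigl(c_\nu\,e\bigl(\tfrac12N(\nu\cdot w)x^2\bigr)e(\nu\cdot\theta)\Bigr).$$
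This function has the same distribution as $\Phi_0$, so it satisfies the second condition.

Divide $[0,1)$ into intervals $I_\nu$ of length $2|c_\nu|^2$. Let $t_\nu$ be the increasing affine map of $I_\nu$ onto $[0,1)$. Put
$$a_\nu(x)=\tfrac12\sqrt{3(1-t_\nu(x)^2)}\quad\text{on }I_\nu,$$
and $a_\nu=0$ elsewhere. Then $\|a_\nu\|_2=|c_\nu|$. Let $B_{N,\nu}$ be given by Lemma \ref{profile} for $\omega=\nu\cdot w$ and $p=a_\nu/|c_\nu|$. Define
$$\Psi_N(\theta,x)=\sum_{\nu\in\mathcal N}2\,\mathrm{Re}\bigl(|c_\nu|B_{N,\nu}(x)e(\nu\cdot\theta)\bigr).$$
The Fourier coefficients of $\Phi_N$ and $\Psi_N$ have the same absolute values.

Write $B_{N,\nu}=|B_{N,\nu}|e(\vartheta_{N,\nu})$. As $N\to\infty$, the $L_2$ distance between $\Psi_N$ and
$$\Psi'_N(\theta,x)=\sum_{\nu\in\mathcal N}2a_\nu(x)\cos2\pi\bigl(\nu\cdot\theta+\vartheta_{N,\nu}(x)\bigr)$$
tends to $0$. For each $x$ at most one term of this sum is nonzero, and $\nu\cdot\theta$ is uniform on $\T$. So $\Psi'_N$ has the distribution of $\sqrt{3(1-t^2)}\cos2\pi y$, with $t$ and $y$ independent and uniform on $[0,1)$. By the theorem of Archimedes, this is one coordinate of a uniform point on the sphere of radius $\sqrt3$ in $\R^3$, and such a coordinate is uniform on $[-\sqrt3,\sqrt3]$.

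Fix a large $N$. Let $\Phi$ and $\Psi$ be obtained from $\Phi_N$ and $\Psi_N$ by keeping the frequencies whose last coordinate is at most $A$ in absolute value. They are admissible and satisfy the first condition. For large $A$ they satisfy the other two as well.
\end{proof}

\section{Sets in finite spaces}

\subsection{Hyperplanes}

We return to the notation of Section \ref{gauss}. A subspace $F$ of codimension $c+1$ in $\PG(k+1,q)$ is contained in exactly $[c+1]$ hyperplanes. For a point set $S$ we put
$$\Sigma_S(F)=\sum_{a:\,H_a\supseteq F}R1_S(a).$$

\begin{proposition}\label{hyper}
Let $q^k\to\infty$. There are sets $S\subseteq\PG(k+1,q)$ of density $\alpha+o(1)$ such that $R1_S$ converges in distribution to $\sigma U$. If $q$ is constant then they can be chosen with the following further property. For every fixed $c\ge0$ and a uniformly random subspace $F$ of codimension $c+1$, the variable $\Sigma_S(F)$ converges in distribution to the sum of $[c+1]$ independent copies of $\sigma U$.
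\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and take $\Phi,\Psi$ from Proposition \ref{pair}. Let $\Lambda$ contain one vector from each pair $\pm\lambda$ of frequencies of $\Phi$. The numbers $\hat\Psi(\lambda)/\hat\Phi(\lambda)$ have absolute value $1$. By Lemma \ref{indep} and (\ref{generic}) we can choose $\chi\in\hat G^{r+1}$, for each group $G$ in our sequence, in such a way that
\begin{enumerate}
\item $\gamma(\chi^\lambda)\to\hat\Psi(\lambda)/\hat\Phi(\lambda)$ for every $\lambda\in\Lambda$,
\item for every fixed $\mu\ne0$ the character $\chi^\mu$ is eventually nontrivial.
\end{enumerate}
Indeed, for any fixed precision in the first condition and any finite set of vectors in the second, a random $\chi$ works with probability bounded away from $0$ for large $Q$.

Let $\iota:G\to\T^{r+1}$ be the homomorphism with $e(\mu\cdot\iota(x))=\chi^\mu(x)$ for all $\mu$. By the second condition, the image of the uniform measure under $\iota$ converges weakly to Haar measure. The first condition holds for $-\lambda$ too, by conjugation. So Lemma \ref{eigen} gives
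$$\|R(\Phi\circ\iota)-\Psi\circ\iota\|_\infty\to0.$$
Let $S=\{x\in G:\alpha+\sigma\Phi(\iota(x))>1/2\}$. Then
$$\|1_S-\alpha-\sigma\Phi\circ\iota\|_2=\|d(\alpha+\sigma\Phi\circ\iota)\|_2\le\epsilon+o(1).$$
In particular the density of $S$ is within $\epsilon+o(1)$ of $\alpha$. Since $R$ is a contraction and annihilates constants,
\begin{equation}\label{close}
\|R1_S-\sigma\Psi\circ\iota\|_2\le\epsilon+o(1).
\end{equation}
Here $\Psi\circ\iota$ converges in distribution to $\Psi$, which is within $\epsilon$ of a copy of $U$ in $L_2$.

Now let $q$ and $c$ be fixed. Let $y=(y_0,\dots,y_c)$ be uniform in $K^{c+1}$. With probability $1-o(1)$ its coordinates are independent over $\F_q$. In that case the equations $\Tr(y_ix)=0$ define a uniformly random $F$. The hyperplanes containing $F$ are $H_{1/\ell_u(y)}$, where $\ell_u(y)=\sum_iu_iy_i$ and $u$ runs through representatives of the $[c+1]$ points of $\PG(c,q)$.

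We claim that the points $\iota(1/\ell_u(y))$ converge in joint distribution to independent Haar distributed points. By Weyl's criterion we have to show that
$$\E_y\prod_u\chi^{\mu_u}(\ell_u(y))\to0$$
for fixed vectors $\mu_u$ which are not all zero. The factors with $\mu_u=0$ can be omitted, and the other characters are eventually nontrivial. Write $y=y'+ty''$ with $y',y''\in K^{c+1}$ and $t\in K$ independent and uniform. No two of the forms $\ell_u$ are proportional. So, with probability $1-O(1/Q)$ over $y',y''$, the polynomials $\ell_u(y'+ty'')$ have degree one in $t$ and have distinct roots. Lemma \ref{weil} bounds the average over $t$ by $O(Q^{-1/2})$. This proves the claim.

Each of the hyperplanes $H_{1/\ell_u(y)}$ is uniformly distributed. Thus by (\ref{close}) the variable $\Sigma_S(F)$ is within $[c+1]\epsilon+o(1)$ in $L_2$ of $\sigma\sum_u\Psi(\iota(1/\ell_u(y)))$. By the claim, the latter converges in distribution to a sum of $[c+1]$ independent copies of $\sigma\Psi$. This sum is within $[c+1]\epsilon$ in $L_2$ of a sum of independent copies of $\sigma U$.

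Letting $\epsilon$ tend to $0$ slowly enough along the sequence gives both statements.
\end{proof}

\subsection{Cones and the proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By passing to subsequences we can assume that either $q\to\infty$ or $q$ is constant. Let $S_0\subseteq\PG(k+1,q)$ be given by Proposition \ref{hyper} and let $\alpha_0$ be its density. Fix a surjective linear map $\pi:\F_q^{n+1}\to\F_q^{k+2}$. Let $S$ be the set of points outside $\ker\pi$ whose image is in $S_0$. The proportion of points lying in $\ker\pi$ is at most $q^{-k-2}$, so $S$ has density $\alpha+o(1)$.

We regard the random flat $L$ as a vector space of dimension $k+1$, and put $c=\dim(L\cap\ker\pi)$. Given $c$, the image $F=\pi(L)$ is a uniformly random subspace of codimension $c+1$. Each of its points has $q^c$ preimages in $L$. Hence, counting projective points,
$$|S\cap L|=q^c|S_0\cap F|,\qquad q^c|F|=m-[c].$$
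Of the $[c+1]$ hyperplanes containing $F$, exactly $[c]$ pass through a given point outside $F$. Since $1_{S_0}-\alpha_0$ has sum zero and $[c+1]-[c]=q^c$, we get
$$b\,\Sigma_{S_0}(F)=q^c\bigl(|S_0\cap F|-\alpha_0|F|\bigr).$$
Therefore
\begin{equation}\label{cone}
\frac{|S\cap L|-\alpha_0m}{b}=\Sigma_{S_0}(F)-\frac{\alpha_0[c]}{b}.
\end{equation}
The number of points of $L$ in $\ker\pi$ is $[c]$, so its expectation is at most $mq^{-k-2}<1/(q(q-1))$. In particular the last term of (\ref{cone}) tends to $0$ in probability.

If $q\to\infty$ then $c=0$ with probability $1-o(1)$, and (\ref{cone}) converges in distribution to $\sigma U$. If $q$ is constant then the laws of $c$ are tight, and we can assume that they converge. By Proposition \ref{hyper}, (\ref{cone}) then converges to a mixture of sums of independent copies of $\sigma U$. Convolution and mixing do not increase an upper bound on a density. So in both cases the limit has density at most
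$$D=\frac1{2\sqrt3\,\sigma}=\frac1{\sqrt{12\alpha(1-\alpha)}}.$$
Lemma \ref{smooth} gives the first statement.

Finally let $q=2$ and $n\ge k+2$. Choosing a basis of $L$ one vector at a time we see that
$$\P(c=0)=\prod_{i=0}^k\frac{1-2^{i-k-2}}{1-2^{i-n-1}}\le\prod_{i=0}^k\frac{1-2^{i-k-2}}{1-2^{i-k-3}}=\frac{3/4}{1-2^{-k-3}}.$$
If $c\ge1$ then the corresponding sum has at least three terms. The sum of three independent copies of $\sigma U$ has density at most $3D/4$. So the limit has density at most $\frac34D+\frac14\cdot\frac34D=\frac{15}{16}D$, and we apply Lemma \ref{smooth} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound is Theorem \ref{main} with $\alpha=1/2$. Lemma \ref{variance} gives $M(n,k,q)\ge(3s^2+1)^{-1/2}$, and under either assumption (\ref{sbound}) shows that $s^2=(1+o(1))q^k$. For the plane we multiply by the number $q^2+q+1$ of lines.
\end{proof}

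The same comparison with Lemma \ref{variance} shows that, under the assumptions of Theorem \ref{sharp}, Theorem \ref{main} is sharp for every density $\alpha$.

\subsection{Comparison with random sets}

\begin{corollary}\label{random}
Let $q^k\to\infty$ and let $S$ be a uniformly random subset of $\PG(n,q)$. With probability tending to $1$ we have $M(n,k,q)\le0.96\,M_k(S)$.
\end{corollary}

\begin{proof}
The computation leading to (\ref{low}) is valid for $\eta=1/2$ as well. It shows that, in probability over $S$, the distribution of $|S\cap L|$ is asymptotically normal with variance $s^2/4$. Considering a short interval around the mean we obtain, with probability tending to $1$,
$$M_k(S)\ge\bigl(\sqrt{2/\pi}-o(1)\bigr)/s.$$
By Theorem \ref{main} the ratio $M(n,k,q)/M_k(S)$ is then at most $(s/b)\sqrt{\pi/6}+o(1)$. If $q\ge3$ or $k=n-1$ then $s^2/b^2\le3/2$ by (\ref{sbound}), and this is less than $0.89+o(1)$. In the remaining case $s^2/b^2\le2$ and we have the extra factor $15/16$. This gives the bound $\frac{15}{16}\sqrt{\pi/3}+o(1)$, and $\frac{15}{16}\sqrt{\pi/3}=0.9593\dots<0.96$.
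\end{proof}

\end{document}
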